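\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\ee}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathfrak h}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A Dynkin--Lamperti theorem for one-dimensional\\ random walks amongst random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find all laws of i.i.d.\ conductances on $\mathbb Z$ for which the associated random walk exhibits sub-aging. It occurs on some time-scale if and only if the conductances are regularly varying with an index $\alpha\in(0,1)$ and the resistances are regularly varying with an index $\beta\in[0,1]$, finite mean counting as index $1$. We also prove aging statements for the position for all $(\alpha,\beta)\in[0,1]^2$, and for the maximum whenever $\alpha>0$. The time average of the two-point function of the position converges to $1-\alpha$, whatever the law of the resistances.
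\end{abstract}

\section{Introduction}

This paper asks which laws of the environment make a one-dimensional random walk amongst random conductances age. Such a walk is slowed down by edges of large conductance, which act as traps, and by edges of large resistance, which act as walls.

Traps were first understood in Bouchaud's model \cite{Bou}. On $\mathbb Z$, for regularly varying depths of index in $(0,1)$, Fontes, Isopi and Newman \cite{FIN} proved aging: the probability of occupying the same site at times $t$ and $ht$ has a non-trivial limit. Ben Arous and \v Cern\'y \cite{BC} proved sub-aging: the walker stays put after time $t$ for a duration that has a limit law on a scale shorter than $t$. Noda \cite{Noda} extended both results to networks converging in the resistance metric. Localisation for slowly varying depths is studied in \cite{Mui,CM}.

The scaling limit in the presence of walls is due to Kawazu and Kesten \cite{KK}. Confinement between two slowly varying walls is described, for Mott hopping, in \cite{CFJ}. The work closest to ours is that of Croydon, Kious and Scali \cite{CKS}. For resistances with a regularly varying tail of index in $(0,1)$, they proved aging of the maximum when the conductances are integrable. They proved aging and sub-aging of the position when the conductances also have a regularly varying tail of index in $(0,1)$.

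These are sufficient conditions. In renewal theory, the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT} shows that regular variation is also necessary. We prove a theorem of that kind for the walk, assuming nothing about the law of the conductances or about the sub-aging time-scale. In particular, the single statistic measured by sub-aging forces regular variation of \emph{both} tails.

\subsection{Model}

Let $e_i=\{i,i+1\}$, and let $\omega=(c_i)_{i\in\mathbb Z}$ be i.i.d.\ with values in $(0,\infty)$ under $\bP$. Put $r_i=1/c_i$ and $m(x)=c_{x-1}+c_x$. The walk $X$ jumps at rate one, and from $x$ it crosses an adjacent edge $e_i$ with probability $c_i/m(x)$. We write $P_x$ for its quenched law and $\PP=\bE P_0$ for its annealed law. For $\alpha,\beta\in[0,1]$, consider the following conditions.
\begin{description}
\item[$(T_\alpha)$] The function $x\mapsto\bE[c_0\wedge x]$ is regularly varying at infinity with index $1-\alpha$.
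\item[$(W_\beta)$] The function $x\mapsto\bE[r_0\wedge x]$ is regularly varying at infinity with index $1-\beta$.
\end{description}
An index less than $1$ means that the corresponding tail is regularly varying with index $-\alpha$ or $-\beta$. Index $1$ includes all laws of finite mean. The indices $\alpha,\beta$ are called $\alpha_\infty,\alpha_0$ in \cite{CKS}. Set $D=2c_0$ and
\[
\bar P(y)=\bP(D>y),\quad L(y)=\bE[D\wedge y],\quad \psi_\infty(u)=\bE[1-e^{-uD}],\quad \psi_0(u)=\bE[1-e^{-ur_0}].
\]
For every law and every $t>0$, there are unique numbers $n=n(t)$, $\mu=\mu(t)$, $\rho=\rho(t)$ with
\[
\mu\rho=t,\qquad \psi_\infty(1/\mu)=\psi_0(1/\rho)=1/n .
\]
They are the scales of distance, mass and resistance at time $t$, and they increase continuously to infinity. By concavity, $n/\mu$ and $n/\rho$ are non-increasing. Hence $n=O(\sqrt t)$, and $n(ut)/n(t)$ and $\mu(ut)/\mu(t)$ lie between $1$ and $u$. Moreover $1\le nL(\mu)/\mu\le2$.

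\subsection{Main results}

Let $\sigma_t$ be the first $s$ such that $X$ takes three distinct values on $[t,t+s]$. Then $\PP(\sigma_t>s)$ is the sub-aging function of \cite{CKS}.

\begin{theorem}\label{thm:sub}
For an arbitrary law of the conductances, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a function $g(t)\to\infty$ such that, under $\PP$, $\sigma_t/g(t)$ converges in law to a $(0,\infty)$-valued random variable.
\item[(b)] $(T_\alpha)$ and $(W_\beta)$ hold for some $\alpha\in(0,1)$ and $\beta\in[0,1]$.
\end{enumerate}
In this case one can take $g=\mu$. If instead $(T_1)$ holds and $\bE c_0=\infty$, then $L(\sigma_t)/L(\mu(t))$ converges in law to a uniform variable on $[0,1]$, with no assumption on the resistances.
\end{theorem}

For the position, write $\cA(s,t)=\PP(|X_s-X_t|\le1)$.

\begin{theorem}\label{thm:pos}
Let $h>1$.
\begin{enumerate}
\item[(i)] Under $(T_\alpha)$ alone, with $\alpha\in[0,1]$, we have $t^{-1}\int_0^t\cA(s,t)\,ds\to1-\alpha$.
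\item[(ii)] $\cA(t,ht)\to0$ if and only if $(T_1)$ holds. Under $(T_0)$, $\cA(t,ht)\to1$.
\item[(iii)] Under $(T_\alpha)$ and $(W_\beta)$, with $\alpha\in(0,1)$ and $\beta\in[0,1]$, $\cA(t,ht)$ converges to a limit $\theta(h)\in(0,1)$, and
\begin{equation}\label{sum}
\int_1^\infty\theta(h)\,\frac{dh}{h^2}=1-\alpha .
\end{equation}
If $\beta=0$, then $\theta\equiv1-\alpha$.
\end{enumerate}
\end{theorem}

The identity \eqref{sum} applies in particular to the aging function of \cite{CKS}. It is also satisfied by the generalised arcsine law of renewal theory. Next, let $\bar X_{[s,t]}$ be the maximum of $X$ on $[s,t]$, and let $\bar X_t=\bar X_{[0,t]}$.

\begin{theorem}\label{thm:max}
Assume $(T_\alpha)$ and $(W_\beta)$, with $\alpha\in(0,1]$ and $\beta\in[0,1]$. For every $h>1$, $\PP(\bar X_t=\bar X_{[t,ht]})$ converges to a limit $\vartheta(h)$. This limit is $1$ if $\beta=0$, is $0$ if $\beta=1$, and lies in $(0,1)$ otherwise.
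\end{theorem}

The case $\alpha,\beta\in(0,1)$ was anticipated in \cite[Section 1.2]{CKS}. Three things are not done here. We do not include the optional weak bias of \cite{CKS}, and we do not treat the maximum under $(T_0)$. We also do not know whether a non-trivial limit of $\cA(t,ht)$, by itself, forces regular variation.

\subsection{Outline of the proof}

We observe the walk at exponential times. The environment seen from the walker then has an explicit approximate density, built from the Weyl functions of two Krein strings. The study of strings with L\'evy coefficients goes back to Kotani \cite{Kot}, and aging at random times is considered in \cite{FM}. We return to fixed times by equicontinuity of the heat kernel, a tool also used in \cite{Noda}.

For the converse, the upper tail of the depth of the occupied trap identifies the tail of the conductances. Inverting a Stieltjes transform then recovers the Weyl function, whose own tail carries information about the walls. This leads to a nonlinear Abel equation for the time-scale, which has a unique solution in the relevant class.

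Section \ref{sec:lim} describes the limits, Section \ref{sec:env} proves convergence of the environment, and Section \ref{sec:est} contains the random walk estimates. Aging is proved in Section \ref{sec:aging} and sub-aging in Section \ref{sec:sub}. Section \ref{sec:tail} gives the tail estimate used in the converse. We use Karamata's theorems \cite[Chapter 1]{BGT} freely. Constants $c,C$, and those implicit in $\asymp$, may depend on the law and on fixed parameters, but not on $t$.

\section{Limit environments and refined statements}\label{sec:lim}

\subsection{Limit environments}

The Laplace exponents $\Psi$ of possibly killed subordinators with $\Psi(1)=1$ form a compact set for pointwise convergence on $(0,\infty)$. This set contains
\[
\Psi^t_\infty(u)=n\psi_\infty(u/\mu),\qquad \Psi_0^t(u)=n\psi_0(u/\rho).
\]
Condition $(T_\alpha)$ says that $\Psi_\infty^t(u)\to u^\alpha$, and $(W_\beta)$ that $\Psi_0^t(u)\to u^\beta$.

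Let $(\Psi_\infty,\Psi_0)$ be a limit point of this pair with $\Psi_\infty(0+)=0$ and $\Psi_\infty(\infty)=\infty$. Let $M$ and $R$ be independent subordinators with these exponents. Thus $M$ is finite and strictly increasing, while $R$ is sent to infinity at a time $\zeta\in(0,\infty]$. Lemma \ref{lem:conv} shows that, for $\ell>0$, there is a.s.\ a unique non-negative solution on $[0,\zeta)$ of
\begin{equation}\label{string}
d\phi_\ell=-\ell J_\ell\,dR,\qquad dJ_\ell=-\phi_\ell\,dM,\qquad \phi_\ell(0)=1,\qquad J_\ell(\zeta-)=0 .
\end{equation}
Put $\phi_\ell=0$ on $[\zeta,\infty)$, and
\[
\cL^+_\ell=\int\phi_\ell\,dx,\qquad \cN_\ell^+=J_\ell(0)=\int\phi_\ell\,dM,\qquad \cN^+_{\ell,k}=\int\phi_\ell\phi_k\,dM .
\]
An independent copy of $(M,R)$ defines $\cL_\ell^-$ and $\cN_\ell^-$. We set $\cL_\ell=\cL_\ell^-+\cL_\ell^+$ and $\cN_\ell=\cN_\ell^-+\cN_\ell^+$. Since $\phi_\ell$ and $J_\ell$ are non-increasing, for $x'<x<\zeta$ we have
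\begin{equation}\label{cineq}
1-\ell R(x)\cN_\ell^+\le\phi_\ell(x)\le\frac1{1+\ell R(x')(M(x)-M(x'))},\qquad \cN^+_\ell\le M(x)+\frac1{\ell R(x)} .
\end{equation}

\subsection{Restatement of the main results}

Let $\Pi(dy)=\alpha y^{-1-\alpha}dy/\Gamma(1-\alpha)$, and let
\[
Q_a(v,w)=\Gamma(1+a)\frac{wv^a-vw^a}{w-v},\qquad Q_a(v,v)=(1-a)\Gamma(1+a)v^a .
\]

\begin{proposition}\label{prop:form}
Take $\Psi_\infty(u)=u^\alpha$ and $\Psi_0(u)=u^\beta$. The limits in Theorems \ref{thm:pos}(iii) and \ref{thm:max} satisfy, for all $k>0$,
\begin{align*}
\int_0^\infty\frac{k\,\theta(1+s)}{(1+ks)^2}\,ds&=\bE\big[\cL_1Q_\alpha(1/\cN_1,1/\cN_k)\big],\\
\int_0^\infty\frac{k\,\vartheta(1+s)}{(1+ks)^2}\,ds&=\bE\Big[\cL^+_1\frac{\cN^+_{1,k}}{\cN_1^+}Q_\beta(\cN^+_1,k\cN^+_k)\Big].
\end{align*}
Under Theorem \ref{thm:sub}(b), $\sigma_t/\mu$ converges in law to $\xi Y/(A+A')$. Here the four variables are independent, $\xi$ is standard exponential, $A$ and $A'$ are copies of $c_0$, and $\xi^{\beta/(\alpha+\beta)}Y$ has law $\Pi(dy)\,\bE[\cL_1y/(y+\cN_1)]$.
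\end{proposition}

The function $Q_a$ arises as follows. Let $f(x)=x/(1+x)$, and let $Z>0$ be such that $\psi(u)=\bE[1-e^{-uZ}]$ is regularly varying at $0$ with index $a$. We have $\bE f(vZ)=\int_0^\infty e^{-u}\psi(uv)\,du$ and $(w-v)f(vZ)f(wZ)=wf(vZ)-vf(wZ)$. Hence, as $\varepsilon\to0$,
\begin{equation}\label{Q}
\frac{\bE f(\varepsilon vZ)}{\psi(\varepsilon)}\to\Gamma(1+a)v^a,\qquad \frac{\bE[f(\varepsilon vZ)f(\varepsilon wZ)]}{\psi(\varepsilon)}\to Q_a(v,w).
\end{equation}
By monotonicity, the convergence is locally uniform in $v,w>0$, the diagonal included.

\section{Convergence of the environment}\label{sec:env}

Throughout, $\lambda=\ell/t$ and $\kappa=k/t$, with $\ell,k>0$ fixed. Let $\tau$ be the hitting time of $e_0$, and let $\varphi_\lambda(x)=E_xe^{-\lambda\tau}$. Define
\[
\Lambda_\lambda^+=\sum_{x\ge1}\varphi_\lambda(x),\qquad N_\lambda^+=\sum_{i\ge1}c_i\big(\varphi_\lambda(i)+\varphi_\lambda(i+1)\big).
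\]
Define $N^+_{\lambda,\kappa}$ in the same way, with $\varphi_\lambda\varphi_\kappa$ in place of $\varphi_\lambda$. The superscript $-$ refers to the half-line $x\le0$, and $\Lambda_\lambda$, $N_\lambda$ denote the sums of the two sides. The two sides are i.i.d.\ and independent of $c_0$.

Summing the equation for $\varphi_\lambda$ gives
\begin{equation}\label{current}
c_i\big(\varphi_\lambda(i)-\varphi_\lambda(i+1)\big)=\lambda\sum_{x>i}m(x)\varphi_\lambda(x),\qquad i\ge1.
\end{equation}
There is no term at infinity, because $\sum r_i=\infty$ and $\varphi_\lambda$ is bounded. Write $r(y,z)=\sum_{y\le i<z}r_i$ and $m[z,x]=\sum_{z\le w\le x}m(w)$. For $1\le y<z\le x$, \eqref{current} yields
\begin{equation}\label{dineq}
1-\lambda N_\lambda^+r(1,x)\le\varphi_\lambda(x)\le\frac{\varphi_\lambda(y)}{1+\lambda r(y,z)m[z,x]},\qquad N_\lambda^+\le\sum_{1\le i<x}2c_i+\frac1{\lambda r(1,x)} .
\end{equation}
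Since $Dr_0=2$, we also have
\begin{equation}\label{joint}
n\,\bE[1-e^{-uD/\mu-vr_0/\rho}]=\Psi^t_\infty(u)+\Psi_0^t(v)+O(uvn/t).
\end{equation}

\begin{lemma}\label{lem:block}
For any law and all large $t$, the following hold.
\begin{enumerate}
\item[(a)] $\bE\varphi_\lambda(x)\le Ce^{-c|x|/n}$. Consequently $\bE\Lambda_\lambda^2\le Cn^2$, and $\max_{s\le ut}|X_s|/n$ is tight for each $u$.
\item[(b)] There is an event $\cG_t$, independent of $c_0$ and with $\bP(\cG_t)\ge c$, on which $N_{1/t}\le C\mu$, $\varphi_{1/t}\ge1/2$ on $[1,cn]$, and $c_{\pm1},c_{\pm2}\in[1/C,C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\mu^{-1}\sum_{i=1}^{\lceil n\rceil}2c_i$ and $\Sigma'=\rho^{-1}\sum_{i=1}^{\lceil n\rceil}r_i$. Both $\bE e^{-\Sigma}$ and $\bE e^{-\Sigma'}$ are at most $e^{-1}$, so each sum exceeds $1/2$ with probability at least $1-e^{-1/2}$. By \eqref{dineq}, successive blocks of $2\lceil n\rceil$ edges divide $\varphi_\lambda$ by at least $1+\ell/4$ on independent events of probability at least $(1-e^{-1/2})^2$. This proves the first bound. The consequences follow from Minkowski's and Markov's inequalities and translation invariance.

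By \eqref{joint}, $\bE[e^{-\Sigma}(1-e^{-\Sigma'})]\to e^{-1}-e^{-2}$. Thus $\bP(\Sigma\le3,\ \Sigma'\ge1/20)\ge1/10$ for large $t$, and on this event $N^+_{1/t}\le23\mu$. With probability at least $1/100$ this happens on both sides. Next, $\bP(r(1,\lceil\delta n\rceil)>\rho/46)\le C\delta$. Choose $\delta$ small, apply the first inequality in \eqref{dineq}, and discard an event of small probability to control $c_{\pm1},c_{\pm2}$.
\end{proof}

We shall often use the non-degeneracy condition
\begin{equation}\label{ND}\tag{ND}
\lim_{K\to\infty}\limsup_{t\to\infty}n\bar P(K\mu)=0 .
\end{equation}
It holds under $(T_\alpha)$ for $\alpha>0$. In general $\Psi_\infty^t(1/K)\le n\bar P(K'\mu)+2K'/K$ for $K'\ge1$. So \eqref{ND} gives a $K$ with $\psi_\infty(u/K)\le\psi_\infty(u)/2$ for all small $u$. It follows that $\bE c_0^\varepsilon<\infty$ for some $\varepsilon>0$, and that every limit point has $\Psi_\infty(0+)=0$ and $\Psi_\infty(\infty)=\infty$.

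\begin{lemma}\label{lem:conv}
Suppose that $(\Psi^t_\infty,\Psi_0^t)$ converges along a sequence $t\to\infty$, with $\Psi_\infty(0+)=0$ and $\Psi_\infty(\infty)=\infty$. Then \eqref{string} has a.s.\ a unique non-negative solution. Along the sequence, jointly for finitely many $\ell,k$,
\[
(\Lambda^+_\lambda/n,\ N^+_\lambda/\mu,\ N^+_{\lambda,\kappa}/\mu)\to(\cL_\ell^+,\cN^+_\ell,\cN^+_{\ell,k})\quad\text{in law.}
\]
In particular, under \eqref{ND}, $N_\lambda^\pm/\mu$ is tight in $(0,\infty)$.
\end{lemma}

\begin{proof}
The differences $\phi,J$ of two solutions satisfy $d(\phi J)=-\ell J^2dR-\phi^2dM$, because $M$ and $R$ have no common jump. The product $\phi J$ vanishes at both ends. So $\phi=0$ $dM$-a.e., whence $J\equiv0$ and $\phi\equiv0$. This proves uniqueness.

Place a mass $m(x)/\mu$ at $(x-1)/n$ for $x\ge2$, and a resistance $r_i/\rho$ at $(i-\frac12)/n$ for $i\ge1$. Call the distribution functions $M^t$ and $R^t$. By \eqref{current}, the rescaled function $\varphi_\lambda$ gives a solution $(\phi^t,J^t)$ of \eqref{string} for $(M^t,R^t)$, with $J^t(0)=(N_\lambda^+-c_1)/\mu$. By \eqref{joint} and Skorohod's theorem, we may assume that $(M^t,R^t)\to(M,R)$ a.s.\ at continuity points.

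Fix such a realisation. The monotone functions $\phi^t,J^t$ are bounded by \eqref{cineq}, so they converge along a subsequence by Helly's theorem. The increments of $\phi^t$ are bounded by a constant times those of $R^t$, and the increments of $J^t$ by those of $M^t$. As $M$ and $R$ have no common jump, both integral equations pass to the limit on $[0,\zeta)$. The bound $J^t\le1/(\ell R^t)$, with continuity of $M$ at $\zeta$ when $\zeta<\infty$, gives $J(\zeta-)=0$. Also $\phi^t\to0$ beyond $\zeta$, by \eqref{cineq} and strict monotonicity of $M$.

Thus a solution exists, and by uniqueness the whole sequence converges to it. The three integrals converge on compact intervals. Their tails are controlled by Lemma \ref{lem:block}(a) and by $J^t\le1/(\ell R^t)$. Finally, $\cN^+_\ell>0$ because $\phi_\ell(0+)=1$.
\end{proof}

\section{Random walk estimates}\label{sec:est}

At each time $s$ under consideration, mark an edge $\ee_s$ adjacent to $X_s$, with probability proportional to its conductance and using fresh randomness. Let $\omega_s$ be the environment shifted so that $\ee_s$ becomes $e_0$, and let $D_s=D(\omega_s)$. Translation invariance gives the mass transport identity
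\begin{equation}\label{mt}
\PP(\omega_s\in F)=\bE\Big[\one_F\sum_xP_x(\ee_s=e_0)\Big].
\end{equation}
Let $T,T'$ be independent exponential times of rates $\lambda,\kappa$. Write $p_s(x,y)=P_x(X_s=y)/m(y)$ and $G_\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds$. Finally, put
\[
q_\lambda=\frac D{D+N_\lambda}.
\]

\subsection{Estimates for an arbitrary law}

\begin{lemma}\label{lem:exp}
The law of $\omega_T$ is within $O(n/t)$ of $\Lambda_\lambda q_\lambda\cdot\bP$ in total variation, and
\[
\PP(\ee_T=\ee_{T+T'})=\bE[\Lambda_\lambda q_\lambda q_\kappa]+o(1).
\]
Moreover, $\lambda G_\lambda(0,\cdot)\le1/N_\lambda^-$ and $\lambda G_\lambda(1,\cdot)\le1/N^+_\lambda$. For $z\in e_0$ and $s\le ht$,
\begin{equation}\label{return}
P_z(\ee_s\ne e_0)\le2e^h(1-q_{1/t}+1/t).
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\lambda(1+N_\lambda^-/c_0)$ and $b=\lambda(1+N^+_\lambda/c_0)$. By \eqref{current}, the restriction of $G_\lambda$ to $e_0\times e_0$ is the inverse of the matrix
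\[
c_0\begin{pmatrix}1+a&-1\\-1&1+b\end{pmatrix}.
\]
Together with $G_\lambda(z,\cdot)\le G_\lambda(z,z)$, this gives the bounds on $G_\lambda$. It also gives
\[
P_0(\ee_T=e_0)=\frac{\lambda(2+b)}{a+b+ab}=q_\lambda+\frac{\lambda b(b-a)}{(a+b)(a+b+ab)} .
\]
By symmetry, $|P_z(\ee_T=e_0)-q_\lambda|\le\lambda$ for both $z\in e_0$. The first two claims now follow from \eqref{mt}, the strong Markov property at $\tau$, and $\bE\Lambda_\lambda\le Cn$.

By the spectral theorem, the function
\begin{equation}\label{cm}
\mathsf a(s)=\frac12\sum_{z\in e_0}P_z(\ee_s=e_0)=\frac{c_0}2\sum_{z,z'\in e_0}p_s(z,z')
\end{equation}
is completely monotone. For $\lambda=1/t$ we therefore have $e^{-h}(1-\mathsf a(ht))\le\int_0^\infty\lambda e^{-\lambda s}(1-\mathsf a(s))\,ds\le1-q_\lambda+\lambda$. This proves \eqref{return}.
\end{proof}

Define a probability measure $\nu_t(dy)=(y\wedge\mu)\bP(D\in dy)/L(\mu)$. On $\cG_t$ we have $\Lambda_{1/t}q_{1/t}\ge cn(D\wedge\mu)/\mu$. Hence, for $\ell=1$ and uniformly in Borel sets $B$,
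\begin{equation}\label{lower}
\PP(D_T\in B,\ \omega_T\in\cG_t)\ge c\,\nu_t(B)-o(1).
\end{equation}

\begin{lemma}\label{lem:esc}
Start the walk in $e_0$, and let $c_{\pm1},c_{\pm2}$ range over a compact subset of $(0,\infty)$. Uniformly, $\sigma_0$ has mean at most $C(1+D)$, and $\sigma_0(c_{-1}+c_1)/D$ converges in law to a standard exponential variable as $D\to\infty$.
\end{lemma}

\begin{proof}
The time $\sigma_0$ is at most the exit time from $\{-1,0,1,2\}$. The mean of the latter is at most $m[-1,2]$ times the resistance from the starting point to the complement. As $D\to\infty$, the first jump crosses $e_0$ with probability tending to one. The number of round trips across $e_0$ is then geometric with parameter $(1+o(1))(c_{-1}+c_1)/c_0$, and each takes mean time $2$. (Compare \cite[Section 6]{CKS}.)
\end{proof}

Let $\varrho(t)=\bE\sum_xP_x(\tau\le t)$, the expected number of edges touched by time $t$.

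\begin{lemma}\label{lem:deep}
For large $t$, we have $\varrho(t)\asymp n$ and $\PP(D_t>y)\le\varrho(t)\bar P(y)$. For each $h>1$ there is a $K$ such that, for large $t$ and all $y\ge K\mu$,
\begin{equation}\label{crude}
\min\{\PP(D_t>y),\ \PP(\sigma_t>y),\ \cA(t,ht)\}\ge cn\bar P(y).
\end{equation}
Under \eqref{ND}, for each $\varepsilon>0$ there is a $K$ such that $\PP(D_t>y)\ge(1-\varepsilon)\varrho(t)\bar P(y)$ for large $t$ and all $y\ge K\mu$.
\end{lemma}

\begin{proof}
The variable $Z=\sum_xP_x(\tau\le t)$ is independent of $c_0$. Since $\varphi_{1/t}(x)-e^{-1}\le P_x(\tau\le t)\le e\varphi_{1/t}(x)$, we have $\bE Z^2\le Cn^2$, and $Z\ge cn$ on $\cG_t$. By \eqref{return},
\[
Z\big(1-4e^h(N_{1/t}/D+1/t)\big)\le\sum_xP_x(\ee_t=\ee_{ht}=e_0)\le\sum_xP_x(\ee_t=e_0)\le Z .
\]
Insert this into \eqref{mt}. For \eqref{crude}, restrict to $\cG_t\cap\{D>y\}$ and use Lemma \ref{lem:esc}. For the last claim, use the tightness of $N_{1/t}/\mu$ and the uniform integrability of $Z/n$.
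\end{proof}

\subsection{Estimates under \eqref{ND}}

Call a family of functions, indexed by $t$, \emph{asymptotically equicontinuous} if on each compact set the $\limsup_t$ of its modulus of continuity tends to zero at zero. Suppose that such a family on $(0,\infty)^d$ is bounded and that its Laplace transforms converge. Then it converges locally uniformly, by the Arzel\`a--Ascoli argument and uniqueness of Laplace transforms. We refer to this as \emph{transfer}.

\begin{lemma}\label{lem:equi}
Assume \eqref{ND}. The functions $u\mapsto\EE f_t(\omega,X_{ut})$ are asymptotically equicontinuous on $(0,\infty)$, uniformly over measurable $f_t$ with $|f_t|\le1$. The functions $(u,s)\mapsto\cA(ut,(u+s)t)$ are asymptotically equicontinuous on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}, up to an error that is small for large $K$, we may restrict $X_{ut}$ to $B=[-Kn,Kn]$. The spectral theorem gives $\|\partial_sp_s(0,\cdot)\|_{L^2(m)}\le s^{-1}p_s(0,0)^{1/2}$ and $|\partial_sp_s(x,y)|\le s^{-1}(m(x)m(y))^{-1/2}$. By Cauchy--Schwarz,
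\begin{gather*}
\sum_{x\in B}m(x)|\partial_sp_s(0,x)|\le s^{-1}\big(p_s(0,0)m(B)\big)^{1/2},\\
\sum_{x\in B,\,|y-x|\le1}m(x)p_s(0,x)m(y)|\partial_{s'}p_{s'}(x,y)|\le\frac3{s'}\big(p_{2s}(0,0)m(B')\big)^{1/2},
\end{gather*}
where $B'$ is $B$ enlarged by one site at each end. As $p_s(0,0)$ is decreasing, $(1-e^{-u})p_{ut}(0,0)\le1/N^-_{1/t}$. Under \eqref{ND}, $m(B')/N^-_{1/t}$ is tight. So the restricted quenched functions have tight local Lipschitz constants, and we conclude by taking expectations.
\end{proof}

Let $\bP_t^*$ be the law under which $D$ has law $\nu_t$ and the other conductances are unchanged.

\begin{lemma}\label{lem:dec}
Assume \eqref{ND}.
\begin{enumerate}
\item[(a)] (Contiguity.) If $\bP_t^*(F_t)\to0$, then $\PP(\omega_T\in F_t)\to0$, and $\PP(\omega_{ut}\in F_t)\to0$ for each $u>0$.
\item[(b)] If $\bE c_0<\infty$, then $\sigma_t$ is tight. If $\bE c_0=\infty$, then for any $g(t)>0$ the laws of $\sigma_t/g(t)$ and $\xi D_t/((A+A')g(t))$ have the same limit points on $[0,\infty]$. Here $\xi,A,A'$ are as in Proposition \ref{prop:form}, and are independent of $D_t$.
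\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:exp}, $P_0(\ee_T=e_i)\le2c_i/N_\lambda^-$. Hence, for $K,K'\ge1$,
\[
\PP(\omega_T\in F_t)\le\PP(|X_T|>Kn)+\bP(N^-_\lambda<\mu/K')+K'(2Kn+3)\,\bE[(D/\mu)\wedge1;F_t].
\]
The last term is at most $CKK'\bP_t^*(F_t)$, and the first two are small for large $K,K'$. Transfer gives the claim at fixed times.

(b) If $\bE c_0<\infty$, the $\nu_t$ are tight, and we apply (a) and Lemma \ref{lem:esc}. Otherwise $\nu_t$ escapes to infinity, so $D_t\to\infty$ in probability. By (a) and Lemma \ref{lem:esc}, it suffices to show that the two neighbouring conductances decouple from $D_t$, as in \cite{BC,CKS}. By transfer, it is enough to prove that
\[
\bE[\Lambda_\lambda q_\lambda f_t(D)H(c_{-1},c_1)]\to0
\]
whenever $|f_t|\le1$ and $H$ is bounded with $\bE H(c_{-1},c_1)=0$.

By (a), we may insert a continuous cut-off $\chi(N_\lambda/\mu)$, compactly supported in $(0,\infty)$, at arbitrarily small cost. The density of $\Lambda_\lambda q_\lambda\chi\cdot\bP$ with respect to $\bP_t^*$ is
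\begin{equation}\label{dens}
\frac{nL(\mu)}\mu\,\Phi\Big(\frac D\mu,\frac{\Lambda_\lambda}n,\frac{N_\lambda}\mu\Big),\qquad \Phi(y,l,w)=l\,\chi(w)\frac{y\vee1}{y+w}.
\end{equation}
Here $\Phi\le Cl$, and $\Phi$ is continuous in $(l,w)$ uniformly in $y$. Let $\tilde\Lambda^\pm,\tilde N^\pm$ be computed with the edges $e_{\pm1}$ removed. Then
\[
\Lambda^+_\lambda=1+\varphi_\lambda(2)\tilde\Lambda^+,\quad N^+_\lambda=c_1(1+\varphi_\lambda(2))+\varphi_\lambda(2)\tilde N^+,\quad \varphi_\lambda(2)=\frac{c_1}{(1+\lambda)c_1+\lambda\tilde N^+}.
\]
Since $\rho\lambda\tilde N^+$ is tight, $\varphi_\lambda(2)\to1$ in probability, and similarly on the left. By uniform integrability we may replace $\Lambda_\lambda,N_\lambda$ in \eqref{dens} by $\tilde\Lambda,\tilde N$. These are independent of $c_{\pm1}$, so the expectation then vanishes.
\end{proof}

\section{Proof of the aging results}\label{sec:aging}

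\subsection{Aging of the position}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We first show that $(T_\alpha)$ alone implies
\begin{equation}\label{qq}
\bE[\Lambda_\lambda q_\lambda^2]\to1-\alpha .
\end{equation}
We have $\bE[\Lambda_\lambda q_\lambda]\to1$ by Lemma \ref{lem:exp}. Also $q_\lambda=f(D/N_\lambda)$, with $D$ independent of $(\Lambda_\lambda,N_\lambda)$. By \eqref{Q}, $\bE f(D/w)^2/\bE f(D/w)\to1-\alpha$ as $w\to\infty$. So it suffices to prove that $\bE[\Lambda_\lambda;N_\lambda\le w]\to0$ for each fixed $w$.

Put $b=\bE[c_0\wedge1]/2$ and $Z=\sup_{j\ge0}(bj-\sum_{i=1}^jc_i\wedge1)$. This is the maximum of a random walk with bounded steps and negative drift, so it is integrable. As $\varphi_\lambda$ is monotone, summation by parts gives $N^+_\lambda\ge b\Lambda^+_\lambda-Z$, and likewise on the left. Hence $\Lambda_\lambda\one_{N_\lambda\le w}$ has an integrable bound independent of $\lambda$. It tends to zero a.s.\ by recurrence. This proves \eqref{qq}.

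\step{The case $\alpha=0$.} Take $\ell=1$. By \eqref{qq}, $\EE[1-q_\lambda(\omega_T)]\to0$. Apply \eqref{return} after time $T$. The probability that $T\le t$ and that one of $X_t,X_{ht}$ lies outside $\ee_T$ tends to zero. Since $T$ is independent of $X$ and $\PP(T\le t)=1-e^{-1}$, we get $\cA(t,ht)\to1$. This also gives (i) for $\alpha=0$.

\step{The case $\alpha>0$.} Now \eqref{ND} holds. For $z\in e_0$ and $0<|j|\le2$, Lemma \ref{lem:exp} gives $P_z(\ee_{T'}=e_j)\le2c_j/(N^-_\kappa\wedge N_\kappa^+)$. This tends to zero in $\bP_t^*$-probability. By contiguity,
\begin{equation}\label{two}
\EE\cA(T,T+T')=\bE[\Lambda_\lambda q_\lambda q_\kappa]+o(1).
\end{equation}
When $k=\ell$, the ratio $T/(T+T')$ is uniform and independent of $T+T'$. So \eqref{qq} and \eqref{two} say that, for every $\ell$,
\[
\int_0^\infty\ell^2ue^{-\ell u}\int_0^1\cA(vut,ut)\,dv\,du\to1-\alpha .
\]
Transfer gives (i). For $\alpha=1$, (i) and equicontinuity give $\cA(t,ht)\to0$.

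Conversely, suppose that $\cA(t,ht)\to0$, for an arbitrary law. By \eqref{crude}, $n\bar P(K\mu)\to0$ for some $K$. Hence $y\bar P(y)/L(y)\to0$, which is $(T_1)$. This completes (ii).

\step{Proof of (iii).} Insert cut-offs in $N_\lambda/\mu$ and $N_\kappa/\mu$ into \eqref{two}; by contiguity, the error is arbitrarily small. Integrate over $D$ using \eqref{Q}, apply Lemma \ref{lem:conv}, and remove the cut-offs. The limit of \eqref{two} is $\bE[\cL_\ell Q_\alpha(1/\cN_\ell,1/\cN_k)]$.

By transfer, $\cA(ut,(u+s)t)$ converges. Replacing $t$ by a multiple shows that the limit has the form $\theta(1+s/u)$. This proves the first formula of Proposition \ref{prop:form}, and (i) gives \eqref{sum}. If $\beta=0$, then $\phi_\ell=\one_{[0,\zeta)}$ for all $\ell$, so $\theta$ is constant.

Finally, let $\mathsf a$ be as in \eqref{cm}, computed in the environment $\omega_{ut}$. The function $(u,s)\mapsto\EE\,\mathsf a(st)$ is asymptotically equicontinuous, and its Laplace transform is $\bE[\Lambda_\lambda q_\lambda q_\kappa]+o(1)$. So it has the same limit. Thus $s\mapsto\theta(1+s)$ is completely monotone. If it took the value $0$ or $1$, it would be constant on an interval, hence everywhere, contradicting \eqref{sum}.
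\end{proof}

\subsection{Aging of the maximum}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For $s<s'$, put $F_1(s,s')=\PP(\bar X_{[s,s']}\le\bar X_s)$ and $F_2(s,s')=\PP(\bar X_{[s,s']}<\bar X_s)$. Both are non-decreasing in $s$ and non-increasing in $s'$. We are interested in $F_1-F_2$.

\step{Exponential times.} For the walk started at $0$ and killed at $1$, the Green function at $y\le0$ is $\varphi_\lambda(y)/(\lambda N_\lambda^-+\lambda c_0+c_0)$. Set
\[
\pi_\lambda=f(\lambda N^-_\lambda r_0),\qquad j=N^-_{\lambda,\kappa}/N^-_\lambda\in[0,1].
\]
Up to an error $\lambda$, this walk survives until $T$ with probability $\pi_\lambda$. Up to the same error, it survives until $T$ and visits $0$ during $[T,T+T']$ with probability $j\pi_\lambda$. Shifting $\bar X_T$ to the origin, as in \eqref{mt}, we obtain
\[
1-\EE F_2(T,T+T')=\bE[\Lambda^-_\lambda j\pi_\lambda]+o(1),\qquad \EE(F_1-F_2)(T,T+T')=\bE[\Lambda^-_\lambda j\pi_\lambda\pi_\kappa]+o(1).
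\]
Seen from the edge $e_x$, $x\ge0$, the value of $N_\lambda^-$ is at most $N_\lambda^-+m[0,x]$. At $x=\bar X_T$ this bound, divided by $\mu$, is tight. So the event $\{N_\lambda^->K\mu\}$ contributes little to these expectations when $K$ is large. On its complement, the conditional mean of $\pi_\lambda$ given the other edges is at most $C_K/n$. By \eqref{Q} and Lemma \ref{lem:conv}, the two expectations converge to
\begin{equation}\label{maxlim}
\Gamma(1+\beta)\,\bE\Big[\cL^+_\ell\frac{\cN^+_{\ell,k}}{\cN^+_\ell}(\ell\cN^+_\ell)^\beta\Big]\quad\text{and}\quad\bE\Big[\cL^+_\ell\frac{\cN^+_{\ell,k}}{\cN^+_\ell}Q_\beta(\ell\cN^+_\ell,k\cN^+_k)\Big].
\end{equation}
The same argument without the factor $j$ gives $\Gamma(1+\beta)\bE[\cL_\ell^+(\ell\cN_\ell^+)^\beta]=1$.

\step{Fixed times.} It follows that $F_i(ut,u't)$ converges weakly$^*$ in $L^\infty$. The limit is monotone and invariant under dilations, so it equals $\theta_i(u'/u)$ for a non-increasing function $\theta_i$. By monotonicity, $F_i(t,ht)\to\theta_i(h)$ at every continuity point $h$.

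If $\beta=0$, the second limit in \eqref{maxlim} is $1$, so $\theta_1\equiv1$ and $\theta_2\equiv0$. Suppose that $\beta>0$. By \eqref{cineq}, $\cN^+_{\ell,k}\to0$ as $k\to\infty$, and hence $\theta_2(1+)=1$. For $s<t<s'$ we have
\[
0\le F_i(t,s')-F_i(s,s')\le1-F_2(s,t),
\]
since on the event in the middle the walk is at its running maximum at some time in $[s,t]$. Therefore $\theta_1$ and $\theta_2$ are continuous. This proves convergence to $\vartheta=\theta_1-\theta_2$, and the second formula of Proposition \ref{prop:form}. As $Q_1=0$, we have $\vartheta=0$ when $\beta=1$.

\step{Non-triviality for $\beta\in(0,1)$.} At $k=\ell$, the two limits in \eqref{maxlim} differ, so $\theta_1\not\equiv1$. Since $1-\theta_1(h^i)\le i(1-\theta_1(h))$ for $i\in\mathbb N$, we get $\vartheta(h)\le\theta_1(h)<1$ for all $h>1$.

For the lower bound, fix $\varepsilon>0$. The subordinators $M$ and $R$ are independent, and $R$ has unbounded jumps. So there is a $\delta>0$ such that, for each $K$, the following has probability bounded below as $t\to\infty$. There are $i<0<i'$ with
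\[
r_i,r_{i'}\ge K\rho,\quad r(i+1,i')\le\rho,\quad m[i+1,i']\le\varepsilon\mu,\quad m[i+1,0]\wedge m[0,i']\ge\delta\mu .
\]
By \eqref{dineq}, the walk then crosses $e_i$ or $e_{i'}$ before time $ht$ with probability at most $2e^h/(1+K\delta)$. The walk reflected between these edges hits $i'$ in mean time at most $\varepsilon t$, from any starting point. Taking $\varepsilon$ small and $K$ large gives $\vartheta(h)>0$.
\end{proof}

\section{Proof of the sub-aging result}\label{sec:sub}

\subsection{Sufficiency and the critical case}

\begin{proposition}\label{prop:depth}
Assume $(T_\alpha)$ with $\alpha\in(0,1)$, and suppose that $\Psi_0^t$ converges along a sequence. Along this sequence, for each $u>0$, $D_{ut}/\mu(t)$ converges in law to a $(0,\infty)$-valued variable $Y_u$, and
\begin{equation}\label{depth}
\int_0^\infty\ell e^{-\ell u}\,\PP(Y_u\in dy)\,du=\Pi(dy)\,\bE\Big[\cL_\ell\frac y{y+\cN_\ell}\Big].
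\end{equation}
\end{proposition}

\begin{proof}
We have $n\bP(D/\mu\in dy)\to\Pi(dy)$ vaguely on $(0,\infty)$. By Lemmas \ref{lem:conv} and \ref{lem:exp}, the law of $D_T/\mu$ converges vaguely to the right-hand side of \eqref{depth}. Transfer gives vague convergence at each $u$. By Karamata's theorem, $D/\mu$ is tight in $(0,\infty)$ under $\bP_t^*$, so contiguity shows that no mass is lost.
\end{proof}

Under (b) of Theorem \ref{thm:sub}, this holds along all $t\to\infty$, and $\mu$ is regularly varying with index $\beta/(\alpha+\beta)$. Hence $Y_u$ has the law of $u^{\beta/(\alpha+\beta)}Y_1$. Lemma \ref{lem:dec}(b) now proves (a), and completes the proof of Proposition \ref{prop:form}.

Next assume $(T_1)$ and $\bE c_0=\infty$. In every subsequential limit $M(x)=x$, so $\cN_\ell=\cL_\ell$. Moreover $nL(\mu)/\mu\to1$, and $D/\mu\to0$ under $\bP_t^*$. Thus the density of $\Lambda_\lambda q_\lambda\cdot\bP$ with respect to $\bP_t^*$, which is \eqref{dens} without the cut-off, tends to $1$ in probability. By Scheff\'e's lemma and transfer, the total variation distance between the law of $D_t$ and $\nu_t$ tends to zero.

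For $y\le\mu$ with $y\to\infty$, we have $\nu_t([0,y])=\bE[D;D\le y]/L(\mu)\sim L(y)/L(\mu)$. So $L(D_t)/L(\mu)$ is asymptotically uniform. Finally, $\log(\sigma_t/D_t)$ is tight by Lemmas \ref{lem:esc} and \ref{lem:dec}(a), and $L$ is slowly varying. This proves the last statement of Theorem \ref{thm:sub}.

\subsection{Necessity: the traps}

For the rest of the section we assume (a) of Theorem \ref{thm:sub}, and nothing else.

\step{Step 1: \eqref{ND} holds.} Suppose not. Then there are $\delta\in(0,1/2)$, $t_j\to\infty$, $z_j=\mu(t_j)$ and $y_j$ with $y_j/z_j\to\infty$ and $n(t_j)\bar P(y_j)\ge\delta$. Note that $n(t_j)\bar P(z_j)\le2$. Choose $s_j\le t_j$ with $n(s_j)\bar P(z_j)=\delta$. Then $s_j\to\infty$, and
\[
n(s_j)\bar P(y_j)\ge\delta^2/2,\qquad \nu_{s_j}([0,z_j])\ge1/2 .
\]
For each fixed $u>0$, \eqref{crude} gives $\liminf\PP(\sigma_{us_j}>y_j)>0$. By (a), $\liminf g(us_j)/y_j>0$, and so $\sigma_{us_j}/z_j\to\infty$ in probability. Integrating over $u$, we get $\sigma_T/z_j\to\infty$ in probability when $T$ has mean $s_j$. But \eqref{lower} and Lemma \ref{lem:esc} show that $\sigma_T\le Cz_j$ with probability bounded below. This is a contradiction.

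\step{Step 2: $D_t/g(t)$ converges in law.} Since $g\to\infty$, Lemma \ref{lem:dec}(b) shows that $\bE c_0=\infty$ and that $\log(D_t/g(t))$ is tight. It also shows that, for any limit point, the characteristic function multiplied by $\Gamma(1+is)\,\bE(A+A')^{-is}$ is a fixed function of $s$.

The map $z\mapsto\bE(A+A')^z$ is continuous on a strip $0\le\operatorname{Re}z<\varepsilon$ and analytic inside it. By Schwarz reflection, it cannot vanish on an interval of the imaginary axis. So the limit point is unique, and $D_t/g(t)$ converges to a $(0,\infty)$-valued variable $Y$. We may and do take $g$ continuous: redefine it by $\EE f(D_t/g(t))=\EE f(Y)$, which changes it by a factor tending to $1$.

\step{Step 3: $g\asymp\mu$.} By contiguity and \eqref{ND}, $D_t/\mu$ is tight, so $g\le C\mu$. By Lemma \ref{lem:equi}, the laws of $D_{ut}$ and $D_{u't}$ are eventually within $1/2$ in total variation when $u,u'$ are close, locally uniformly. Chaining gives $g(ut)\asymp g(t)$ for each fixed $u$. Hence $\log(D_T/g(t))$ is tight. By \eqref{lower},
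\begin{equation}\label{tight}
\log(D/g(t))\text{ is tight under }\bP_t^* .
\end{equation}
Suppose that $g(t_j)/\mu(t_j)\to0$. Put $z_j=\mu(t_j)$ and $y_j=(g(t_j)z_j)^{1/2}$, so that $\nu_{t_j}([0,y_j])\to1$. As $L(\infty)=\infty$, there is $s_j>t_j$ with $\nu_{s_j}([0,y_j])=1/2$. On $[0,z_j]$ we have $\nu_{s_j}\le\nu_{t_j}$, so $\nu_{s_j}((z_j,\infty))\to1/2$. Since $z_j/y_j\to\infty$, this contradicts \eqref{tight}. Thus $g\asymp\mu$.

Now \eqref{tight} gives a $K\ge1$ with $\mu\bar P(\mu/K)\ge L(\mu)/2$ for all large $t$. In particular,
\begin{equation}\label{eta}
\liminf_{y\to\infty}y\bar P(y)/L(y)>0 .
\end{equation}

\step{Step 4: regular variation.} By \eqref{crude} and \eqref{eta}, $\bar F(z):=\PP(Y>z)>0$ for all $z$. Fix $\varepsilon>0$. By Lemma \ref{lem:deep}, for every sufficiently large continuity point $z$ of $\bar F$,
\begin{equation}\label{sandwich}
\text{all limit points of }\varrho(t)\bar P(zg(t))\text{ lie in }[\bar F(z),\ \bar F(z)/(1-\varepsilon)].
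\end{equation}
Given $x>1$, apply this at suitable $z$ and $xz$, and recall that $g$ takes all large values. The upper and lower limits of $\bar P(xy)/\bar P(y)$ as $y\to\infty$ are then positive, with ratio at most $(1-\varepsilon)^{-2}$. So $\bar P$ is regularly varying, with index $-\alpha$ say. Condition \eqref{ND} gives $\alpha>0$, and \eqref{eta} gives $\alpha<1$.

It now follows from \eqref{sandwich} that $\varrho(t)\bar P(g(t))$ converges in $(0,\infty)$. After multiplying $g$ by a constant, we therefore have, for each $u>0$,
\begin{equation}\label{range}
\varrho(ut)/n(t)\sim\big(g(ut)/\mu(t)\big)^\alpha .
\end{equation}

\subsection{Necessity: the walls}

Let $\cK$ be the set of limit points of $\Psi_0^t$. It is invariant under $\Psi\mapsto\Psi(x\,\cdot)/\Psi(x)$ for each $x>0$. We must show that it consists of a single power function. In this subsection and in Section \ref{sec:tail}, all constants are uniform in $\Psi\in\cK$.

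For $\Psi\in\cK$, fix a sequence along which $\Psi_0^t\to\Psi$. By Proposition \ref{prop:depth} and convergence of types, $g_\Psi(u)=\lim g(ut)/\mu(t)$ exists along it, and $Y_u$ has the law of $g_\Psi(u)Y$. Let $V_\ell$ be exponential with rate $\ell$. Since $\EE\varrho(T)=\bE\Lambda_\lambda$, \eqref{range} shows that $g_\Psi$ is non-decreasing and that
\begin{equation}\label{mean}
\EE g_\Psi(V_\ell)^\alpha=\bE\cL_\ell .
\end{equation}
Moreover, by $g\asymp\mu$ and the definition of $\mu$,
\begin{equation}\label{gx}
g_\Psi(u)\asymp x(u),\qquad\text{where }x(u)^{-\alpha}=\Psi(x(u)/u),
\end{equation}
and $x(u)$ lies between $1$ and $u$. Define finite measures on $(0,\infty)$ by
\[
S_{\Psi,\ell}(dw)=\bE[\cL_\ell;\ \cN_\ell\in dw],\qquad H_{\Psi,\ell}(dx)=\EE[g_\Psi(V_\ell)^\alpha;\ g_\Psi(V_\ell)\in dx].
\]
Write $*$ for multiplicative convolution. Multiplied by $y^\alpha$, \eqref{depth} reads
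\[
\big(y^\alpha\PP(Y\in dy)\big)*H_{\Psi,\ell}=\frac{\alpha}{\Gamma(1-\alpha)}\Big(\frac{dy}{1+y}\Big)*S_{\Psi,\ell}.
\]
The law of $Y$ does not depend on $\Psi$ or $\ell$. Convolving with $H_{\Psi',\ell'}$ and using uniqueness of Stieltjes transforms, we obtain
\begin{equation}\label{conv}
S_{\Psi,\ell}*H_{\Psi',\ell'}=S_{\Psi',\ell'}*H_{\Psi,\ell}.
\end{equation}

We combine this with the following estimate, which is proved in Section \ref{sec:tail}. Let $U$ be the potential measure of $R$, and put
\[
I_\Psi(v)=\int(v-r)_+^\alpha\,U(dr),\qquad \Theta_\Psi(v)=\frac{I_\Psi(v)+\alpha\int_0^vI_\Psi(s)\,ds/s}{\Gamma(1-\alpha)},\qquad \hh_\Psi(w)=\frac{w^{-\alpha}}{\Psi(w)} .
\]
The Laplace transform of $U$ is $1/\Psi$, and $v\mapsto U([0,v])$ is subadditive. Hence $U([0,v])\asymp1/\Psi(1/v)$ and $\Theta_\Psi(1/w)\asymp\hh_\Psi(w)$. A bar over a measure will denote its tail.

\begin{lemma}\label{lem:tail}
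Fix $\ell>0$. As $w\to\infty$, uniformly in $\Psi\in\cK$,
\[
\bar S_{\Psi,\ell}(w)=\ell^\alpha\,\bE[\cL_\ell]\,\Theta_\Psi\big(1/(\ell w)\big)+\Xi(w)+o(\hh_\Psi(w)),\qquad 0\le\Xi(w)\le C\hh_\Psi(w)/\Psi(w).
\]
If $b=\Psi(\infty)<\infty$, then $w^\alpha\bar S_{\Psi,\ell}(w)\to2(\bE\cL_\ell+1/b)/(b\,\Gamma(1-\alpha))$.
\end{lemma}

\step{Step 1: a common index.} By the lemma and \eqref{mean}, $\bar S_{\Psi,1}\asymp\hh_\Psi$ on $[1,\infty)$, and $\bar S_{\Psi,1}\le C\hh_\Psi$ everywhere. The ratio $\hh_\Psi(w/x)/\hh_\Psi(w)$ lies between $1$ and $x^2$. By \eqref{gx}, the measures $H_{\Psi,1}$ have bounded moments, and give mass bounded below to a fixed compact set. Taking tails in \eqref{conv}, we get $\Psi\asymp\Psi'$ on $[1,\infty)$ for all $\Psi,\Psi'\in\cK$.

By the invariance of $\cK$, this gives $\Psi(xw)\asymp\Psi(x)\Psi(w)$ for $x>0$ and $w\ge1$. Apply Fekete's lemma to $s\mapsto\log\Psi(e^s)$, and then take $w=1/x$. There is a $\beta\in[0,1]$, common to all $\Psi\in\cK$, such that
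\[
\Psi(w)\asymp w^\beta\quad\text{on }(0,\infty).
\]
By \eqref{gx}, $g_\Psi(u)\asymp u^\gamma$, where $\gamma=\beta/(\alpha+\beta)$.

\step{Step 2: the case $\beta=0$.} Here $b=\Psi(\infty)<\infty$ and $\Psi(0+)>0$. Take $\Psi'=\Psi$ and $\ell'=1$ in \eqref{conv}, and compare tails using the last part of Lemma \ref{lem:tail}. With \eqref{mean}, this gives
\[
\EE g_\Psi(V_\ell)^{2\alpha}=C_\Psi\,\EE[g_\Psi(V_\ell)^\alpha+1/b]\qquad\text{for all }\ell>0.
\]
So $g_\Psi^{2\alpha}=C_\Psi(g_\Psi^\alpha+1/b)$ almost everywhere. This quadratic has one positive root, so $g_\Psi$ is constant. By \eqref{mean}, $\bE\cL_\ell^+$ does not depend on $\ell$.

On the other hand, $\cL_\ell^+\le\zeta$ and $\cN^+_\ell\le M(\zeta)$. So \eqref{cineq} shows that $\bE\cL^+_\ell$ tends to $\bE\zeta=1/\Psi(0+)$ as $\ell\to0$, and to $U(\{0\})=1/b$ as $\ell\to\infty$. Hence $\Psi\equiv1$, and $(W_0)$ holds.

\step{Step 3: for $\beta>0$, $g_\Psi$ is a power.} The term $\Xi$ is now negligible, uniformly in $\Psi$, and $\Theta_\Psi(v)\asymp v^{\alpha+\beta}$. Thus $\int w^zS_{\Psi,\ell}(dw)$ is finite for $0<z<\alpha+\beta$, and diverges as $z\uparrow\alpha+\beta$. By \eqref{conv} and Lemma \ref{lem:tail},
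\[
\frac{\EE g_\Psi(V_\ell)^{\alpha+z}}{\EE g_\Psi(V_1)^{\alpha+z}}=\frac{\int w^zS_{\Psi,\ell}(dw)}{\int w^zS_{\Psi,1}(dw)}\longrightarrow\ell^{-\beta}\frac{\bE\cL_\ell}{\bE\cL_1}\qquad\text{as }z\uparrow\alpha+\beta.
\]
Use \eqref{mean} and invert the Laplace transform. For almost every $u$,
\[
g_\Psi(u)^{2\alpha+\beta}=C_\Psi\int_0^u(u-v)^{\beta-1}g_\Psi(v)^\alpha\,dv .
\]
This equation has a solution $b_\Psi u^\gamma$ with $b_\Psi>0$. The ratio $\chi(u)=g_\Psi(u)/(b_\Psi u^\gamma)$ is bounded above and below, and $\chi(u)^{2\alpha+\beta}$ is a weighted average of $\chi^\alpha$. Hence $\operatorname{ess\,sup}\chi\le1\le\operatorname{ess\,inf}\chi$. By monotonicity, $g_\Psi(u)=b_\Psi u^\gamma$ for all $u$, and $b_\Psi\asymp1$.

\step{Step 4: for $\beta>0$, $\Psi$ is a power.} The left-hand side of \eqref{depth} is now the dilation by $d=b_\Psi\ell^{-\gamma}$ of a fixed law. By uniqueness of Stieltjes transforms, there is a fixed finite measure $S$ with $\bar S_{\Psi,\ell}(w)=d^\alpha\bar S(w/d)$. In particular $\bE\cL_\ell=d^\alpha\bar S(0)$. Lemma \ref{lem:tail} becomes
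\[
\bar S(\ell^\gamma w/b_\Psi)\sim\bar S(0)\,\ell^\alpha\,\Theta_\Psi\big(1/(\ell w)\big),\qquad\text{uniformly in }\Psi\in\cK.
\]
Comparing $(\ell,w/\ell)$ with $(1,w)$ gives $\bar S(\ell^{\gamma-1}w)\sim\ell^\alpha\bar S(w)$. So $\bar S$ is regularly varying with index $-\alpha/(1-\gamma)=-(\alpha+\beta)$. Taking $\ell=1$, we deduce that, for each $x>0$,
\[
\Theta_\Psi(xv)/\Theta_\Psi(v)\to x^{\alpha+\beta}\quad\text{as }v\to0,\text{ uniformly in }\Psi\in\cK .
\]
The function $\Theta$ associated with $\Psi(\varepsilon\,\cdot)/\Psi(\varepsilon)\in\cK$ is a multiple of $\Theta_\Psi(\cdot/\varepsilon)$. Apply the last display to it at $v=\varepsilon v_0$, and let $\varepsilon\to0$. We find that $\Theta_\Psi(xv_0)=x^{\alpha+\beta}\Theta_\Psi(v_0)$ for all $x,v_0>0$.

The definition of $\Theta_\Psi$ is a first-order linear differential equation for $\int_0^vI_\Psi(s)\,ds/s$, which vanishes at $0$. Solving it shows that $I_\Psi(v)$ is a multiple of $v^{\alpha+\beta}$. The Laplace transform of $I_\Psi$ is $\Gamma(1+\alpha)z^{-1-\alpha}/\Psi(z)$, so $\Psi(z)=z^\beta$. Hence $(W_\beta)$ holds, and Theorem \ref{thm:sub} is proved. \qed

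\section{A tail estimate for the limit environment}\label{sec:tail}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
We use a one-big-jump argument. Drop $\ell$ and $\Psi$ from the notation, and let $w\ge1$. By Lemma \ref{lem:block} and Fatou's lemma, $\bE\cL^2\le C$.

\step{Reduction to one large atom.} On each side, let $x^\pm=\inf\{x:R^\pm(x)\ge4/(\ell w)\}$. Then $\bP(x^\pm>x)\le e^{4/\ell}e^{-x\Psi(w)}$, so $\bE(x^\pm)^i\le C_i/\Psi(w)^i$ for $i\ge1$. By \eqref{cineq},
\[
\cN^\pm\le M^\pm(x^\pm)+w/4 .
\]
Since $\bP(M(x)>s)\le Cxs^{-\alpha}$, this gives $\bP(\cN^\pm>s)\le Cs^{-\alpha}$. By the strong Markov property, $\cL^\pm$ is at most $x^\pm$ plus a variable of bounded conditional mean given the environment up to $x^\pm$.

Call an atom of $M^\pm$ in $[0,x^\pm)$ \emph{large} if its size exceeds $\varepsilon w$, and condition on $R^\pm$. If there is no large atom, then $\cN>w$ requires the remaining atoms to have total size above $w/2$. By Markov's inequality, this has probability at most $C(x^-+x^+)\varepsilon^{1-\alpha}w^{-\alpha}$. The expected number of pairs of large atoms is at most $C(x^-+x^+)^2(\varepsilon w)^{-2\alpha}$.

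Weight these bounds by $\cL$, and use symmetry and the Mecke formula for the Poisson process of atoms. We get
\begin{equation}\label{mecke}
\bar S(w)=2\,\bE\int_0^{x^+}\!dx\int_{\varepsilon w}^\infty\Pi(dy)\,\cL^{x,y}\one_{\{\cN^{x,y}>w\}}+O(\varepsilon^{1-\alpha}\hh(w))+o(\hh(w)).
\end{equation}
Here the superscript means that an atom of size $y$ has been added to $M^+$ at $x$.

\step{Effect of the atom.} Let $\cL_{(x)},\cN_{(x)}$ be the one-sided quantities for the string shifted by $x$. They are independent of the environment up to $x$. Put
\[
p=\frac1{1+\ell R(x)y},\qquad \Delta=M(x)+\cN_{(x)}+\cN^- .
\]
For the perturbed solution $(\phi,J)$, equation \eqref{string} gives
\begin{gather*}
J(x-)=\phi(x)(y+\cN_{(x)}),\qquad J(x-)\le J(0)\le M(x)+J(x-),\\
1-\ell R(x)J(0)\le\phi(x)\le1-\ell R(x)J(x-).
\end{gather*}
Since $\ell R(x)<4/w$, it follows that
\[
yp\le\cN^{x,y}\le yp+\Delta,\qquad p-\frac{4\Delta}w\le\phi(x)\le p,\qquad \cL^{x,y}=\cL^-+\phi(x)\cL_{(x)}+\int_0^x\phi .
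\]
Now $\Pi\{y:yp>s\}=(1/s-\ell R(x))_+^\alpha/\Gamma(1-\alpha)$. Hence
\[
\Pi\{y>\varepsilon w:\ w-\Delta<yp\le w\}\le C_\varepsilon w^{-\alpha}\big((\Delta/w)\wedge1\big)^\alpha .
\]
So replacing $\cN^{x,y}$ by $yp$, and $\phi(x)$ by $p$, changes \eqref{mecke} by at most
\[
C_\varepsilon w^{-\alpha}\,\bE\int_0^{x^+}(x+\cL^-+\cL_{(x)})\big((\Delta/w)\wedge1\big)^\alpha dx=o(\hh(w)).
\]
The last estimate is uniform in $\Psi$. It follows from Cauchy--Schwarz, conditionally on $R$ up to $x$, using $\bP(\Delta>s)\le C(1+x)s^{-\alpha}$ and the moments of $x^+$.

\step{The main term.} The condition $yp>w$ already implies $y>\varepsilon w$ and $x<x^+$, so the remaining integral does not depend on $\varepsilon$, and we may let $\varepsilon\to0$. The terms $\cL^-+p\cL_{(x)}$ contribute
\[
\bE[\cL]\int U(dr)\int\Pi(dy)\Big(1+\frac1{1+\ell ry}\Big)\one_{\{\ell r+1/y<1/w\}}=\ell^\alpha\,\bE[\cL]\,\Theta\big(1/(\ell w)\big),
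\]
by the substitution $s=r+1/(\ell y)$. Let $\Xi(w)$ be the contribution of $\int_0^x\phi$. It is non-negative and at most $Cw^{-\alpha}\bE(x^+)^2\le C\hh(w)/\Psi(w)$.

Finally, suppose that $b=\Psi(\infty)<\infty$. Then $R$ stays at $0$ for an exponential time of rate $b$, and $\phi=1$ on that interval. By dominated convergence, the points $x$ with $R(x)>0$ contribute $o(w^{-\alpha})$. Hence
\[
\Theta(v)\sim\frac{2v^\alpha}{b\,\Gamma(1-\alpha)}\quad(v\to0),\qquad \Xi(w)\sim\frac{2w^{-\alpha}}{\Gamma(1-\alpha)}\int_0^\infty xe^{-bx}\,dx=\frac{2w^{-\alpha}}{b^2\,\Gamma(1-\alpha)},
\]
which gives the last assertion.
\end{proof}

\end{document}
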